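\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\hh}{\overline{\mathcal H}}
\newcommand{\mm}{\overline{\mathcal M}}
\newcommand{\Hur}{\mathrm{Hur}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
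\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Resolvent theta divisors in genus $18$]{Resolvent theta divisors and the Kodaira dimension of the space of minimal pencils in genus $18$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hurwitz space of degree $10$ covers of the projective line by curves of genus $18$, with unordered branch points, is of general type. This space is a generically finite cover of $\cM_{18}$, whose Kodaira dimension is unknown. The proof uses an effective divisor attached to a $42$-dimensional representation of the symmetric group $S_{10}$. We also give a criterion for a pluricanonical form on a Hurwitz space to extend to a smooth projective model.
\end{abstract}

\maketitle

\section{Introduction}

A general complex curve of even genus $g=2k-2$ carries finitely many pencils of degree $k$ and none of smaller degree. Thus the Hurwitz space $\Hur_{2k-2,k}$ is a generically finite cover of $\cM_g$. Here $\Hur_{g,k}$ denotes the moduli space of simply branched covers $\pi\colon C\to\PP^1$ of degree $k$ and genus $g$, up to isomorphisms of source and target. The branch points are not ordered. These spaces of minimal pencils give access to $\cM_g$ itself. For instance, Verra \cite{Ve} proved that $\cM_{14}$ is unirational by parametrizing $\Hur_{14,8}$. The problem of deciding which Hurwitz spaces are unirational and which are of general type is discussed in \cite[Section 1]{ST} and in \cite{F1,Mu}.

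\vskip 4pt

The moduli space $\cM_g$ is of general type for $g\ge 22$, see \cite{HM,EH,FJP}, and Farkas \cite{F2} has recently proved the same for $g=19$ and $g=20$. Hence $\Hur_{2k-2,k}$ is of general type for $k\ge 11$. In genus $16$, the space $\cM_{16}$ is uniruled \cite{FV}, while $\Hur_{16,9}$ has non-negative Kodaira dimension, see \cite[Theorem 0.5]{F1} and \cite{Mu}. The only even genus in which the Kodaira dimension of $\cM_g$ is unknown is $g=18$. Our main result determines the Kodaira dimension of the space of minimal pencils in this genus.

\begin{theorem}\label{thm:main}
The Hurwitz space $\Hur_{18,10}$ is a variety of general type.
\end{theorem}

By Serre duality, $\Hur_{18,10}$ is birational to the space of pairs consisting of a general curve of genus $18$ and a linear series $\mathfrak g^8_{24}$. Therefore no rational curve passes through a general point of this space, and the method of \cite{Ve} has no analogue in genus $18$. Together with the results quoted above, we obtain:

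\begin{corollary}
The space $\Hur_{2k-2,k}$ is of general type for every $k\ge 10$.
\end{corollary}

Theorem \ref{thm:main} does not determine the Kodaira dimension of $\cM_{18}$, see Remark \ref{rem:final}. It should also be distinguished from the theorem of Farkas and Mullane \cite{FM} that the stack of covers with \emph{ordered} branch points has big canonical class. In our case that stack is a ramified cover of $\Hur_{18,10}$ of degree $54!$.

\vskip 4pt

The proof relies on a divisor defined by representation theory. Let $\widetilde\pi\colon\widetilde C\to\PP^1$ be the Galois closure of $\pi$. Each representation $V$ of $S_k$ gives a \emph{resolvent bundle}
$$E_V:=\bigl(\widetilde\pi_*\cO_{\widetilde C}\otimes V\bigr)^{S_k}$$
on $\PP^1$. If $E_V\cong\cO(-d)^{\oplus n}$ for a general cover, then the covers for which the splitting type jumps form a divisor, the \emph{theta divisor} of $V$. For the standard representation this is the Maroni divisor \cite{Pa,GK2}. Castryck, Vermeulen and Zhao \cite{CVZ} showed that the syzygy bundles of a cover are also governed by resolvent bundles, so the syzygy divisors of Deopurkar and Patel \cite{DP} are of this kind too. We need a representation belonging to neither family, namely the one given by the partition $(5,5)$. The following result settles an instance of the balancedness problem posed in the introduction of \cite{CVZ}.

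\begin{theorem}\label{thm:balanced}
Let $V$ be the irreducible representation of $S_{10}$ corresponding to the partition $(5,5)$. For a general cover $[\pi]\in\Hur_{18,10}$ one has $E_V\cong\cO_{\PP^1}(-9)^{\oplus 42}$.
\end{theorem}

To prove Theorem \ref{thm:balanced} we degenerate $C$ to a union of ten lines, glued along three paths which are permuted by an element of order three. The statement then reduces to twelve linear equations, which we solve by hand in Section \ref{sec:degenerate}. Covers obtained by gluing copies of $\PP^1$ are used for Weyl groups in \cite[Section 5]{ADFIO}, and syzygy bundles are studied by degeneration in \cite{BP}.

\vskip 4pt

In Section \ref{sec:class} we compute the class of an extension of the theta divisor over the whole boundary. As in the calculation of Hodge classes in \cite[Section 3]{ADFIO}, we work on the universal orbicurve over the stack of Galois covers. Writing $U$ for the standard representation, we then represent the canonical class of $\Hur_{18,10}$ as
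$$\frac25\,\Theta_V+\frac35\,\Theta_U+\frac15\,\lambda+(\text{boundary}),$$
where the Hodge class $\lambda$ is big. It remains to show that the resulting forms have no poles on a smooth projective model. This is done in Section \ref{sec:forms} by an argument of Reid--Tai type, in the spirit of \cite{HM}. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:proof}.

\section{The Hurwitz space and its resolvent bundles}

In this section we fix notation and collect standard facts. We work over $\CC$, and divisor classes have rational coefficients. We assume $k\ge3$ and set $b:=2g+2k-2$.

\subsection{Ordered and twisted covers}
Let $\cH$ be the space of simply branched covers $[\pi\colon C\to\PP^1,p_1,\dots,p_b]$ with ordered branch points. It is a finite \'etale cover of $\cM_{0,b}$. A fibre consists of the tuples $(s_1,\dots,s_b)$ of transpositions which generate $S_k$ and have product $1$, up to simultaneous conjugation. Moving the branch points acts on such tuples through the usual action of the braid group. The quotient $\Hur_{g,k}=\cH/S_b$ is irreducible of dimension $b-3$, by the theorem of Clebsch.

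We denote by $\hh$ the closure of $\cH$ in the stack of balanced twisted $S_k$-covers \cite{ACV}. It is a smooth proper Deligne--Mumford stack with an action of $S_b$ and a branch morphism
$$\mathfrak b\colon\hh\longrightarrow\mm_{0,b}.$$
Near a cover of a stable pointed curve $R$, the map $\mathfrak b$ has the following form. For each node $q\in R$, let $t_q$ be the smoothing parameter and $r_q$ the order of the monodromy around $q$. Then $t_q=\tau_q^{r_q}$, and the $\tau_q$, together with coordinates along the stratum of $R$ in $\mm_{0,b}$, are local coordinates on $\hh$.

\subsection{Boundary divisors and tautological classes}
\begin{notation}
Let $\Delta$ be an irreducible boundary divisor of $\hh$. Its general point is a cover of a curve $R_1\cup_qR_2$, where $R_1$ contains $i=i(\Delta)\le b/2$ branch points. If $i=b/2$, we let $R_1$ be the component containing $p_1$. We write $\mu=(\mu_1,\mu_2,\dots)$ for the cycle type of the monodromy around $q$ and $r=r(\Delta)$ for its order. We set
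$$\delta_\Delta:=r[\Delta]\qquad\text{and}\qquad w_i:=\frac{i(b-i)}{b-1}.$$
\end{notation}

When $i=2$, one has $r=1$, $2$ or $3$, according to whether the two transpositions on $R_1$ are equal, disjoint, or share exactly one letter.

On $\mm_{0,b}$ the sum of the cotangent classes is $\psi=\sum w_iB_i$, and the canonical class is $\psi-2B$, where $B=\sum B_i$ is the boundary. Hence the bundle $L:=\mathfrak b^*\omega_{\mm_{0,b}}(B)$ of logarithmic top forms on $\hh$ has class
\begin{equation}\label{eq:L}
L=\sum_\Delta(w_i-1)\,\delta_\Delta.
\end{equation}
The pull-back of the Hodge class from $\mm_g$ is
\begin{equation}\label{eq:lambda}
\lambda=\sum_\Delta\Bigl(\frac{w_i}{8}-\frac1{12}\Bigl(k-\sum_j\frac1{\mu_j}\Bigr)\Bigr)\delta_\Delta,
\end{equation}
see \cite{KKZ,GK1}. This is Mumford's relation $12\lambda=\kappa+\delta$ for the family of source curves, for which $\kappa=\mathfrak b^*(\frac32\psi-kB)$ and $\delta=\sum_\Delta(\sum_j\mu_j^{-1})\delta_\Delta$.

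\subsection{Resolvent bundles}\label{sec:resolvent}
Let $V$ be a representation of $S_k$ of dimension $n$. For a transposition $s$, write $V=V_s^+\oplus V_s^-$ for the eigenspace decomposition and set $a:=\dim V_s^-$. Near a branch point $t=0$ with monodromy $s$, one has
\begin{equation}\label{eq:lattice}
E_V=\bigl(V_s^+\otimes\cO\bigr)\oplus\bigl(V_s^-\otimes\sqrt t\,\cO\bigr).
\end{equation}
Thus $E_V$ has rank $n$ and degree $-ab/2$.

For $k=10$ we use two representations. The standard representation $U$ has $(n,a)=(9,1)$. The character of the representation $V$ of type $(5,5)$ takes the values $42$, $14$, $6$ and $0$ on the identity, a transposition, a product of two disjoint transpositions and a $3$-cycle respectively. Hence $(n,a)=(42,14)$. The restriction of $V$ to $S_3$ consists of $14$ trivial and $14$ two-dimensional summands. Under $S_2\times S_2$, the characters $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$ occur with multiplicities $19$, $9$, $9$, $5$.

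\section{The class of a resolvent theta divisor}\label{sec:class}

Let $\phi\colon\cR\to\hh$ be the universal target curve, with orbifold structure at the nodes only. The universal Galois cover is finite and flat over $\cR$, so the bundles $E_V$ fit into a vector bundle $\cE_V$ on $\cR$.

\begin{definition}
Over a general point of a boundary divisor $\Delta$, the component of the fibre of $\phi$ lying over $R_1$ is the weighted projective line $\PP(r,1)$. The restriction of $\cE_V$ to it is a sum of line bundles of degrees $-d_1,\dots,-d_n\in\frac1r\ZZ$. We set
$$\var_\Delta(V):=\sum_{j=1}^n d_j^2-\frac1n\Bigl(\sum_{j=1}^n d_j\Bigr)^2\ \ge0.$$
\end{definition}

\begin{theorem}\label{thm:class}
Assume that $E_V\cong\cO(-d)^{\oplus n}$ for a general point of $\Hur_{g,k}$. Then the class
$$\Theta_V:=\sum_\Delta\Bigl(\frac{a(n-a)}{8n}\,w_i-\frac12\var_\Delta(V)\Bigr)\delta_\Delta$$
is represented by an effective divisor on $\hh$.
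\end{theorem}

\begin{proof}
We may discard substacks of codimension two in $\hh$, so we assume that the fibres of $\phi$ have at most one node. For a bundle $\cF$ of rank $n$ we put
$$\beta(\cF):=\frac{c_1^2(\cF)}{2n}-\ch_2(\cF).$$
This class does not change when $\cF$ is twisted by a line bundle.

Let $\mathfrak B\subseteq\cR$ be the union of the $b$ disjoint sections given by the branch points. By \eqref{eq:lattice}, the pull-back of $\cE_V$ to the Galois cover is the kernel of a surjection from $V\otimes\cO$ to a flat bundle of rank $a$ on the ramification divisor. That divisor is half of the pull-back of $\mathfrak B$. Therefore $\ch(\cE_V)=n-a(1-e^{-\mathfrak B/2})$. Since $\phi_*(\mathfrak B^2)=-\mathfrak b^*\psi$, we find
\begin{equation}\label{eq:beta}
\phi_*\beta(\cE_V)=\frac{a(n-a)}{8n}\,\mathfrak b^*\psi.
\end{equation}

Contracting the component $R_1$ in each singular fibre gives a morphism $\epsilon\colon\cR\to P$ to a $\PP^1$-bundle $p\colon P\to\hh$. The sheaf $\cF:=(\epsilon_*\cE_V)^{\vee\vee}$ is reflexive, hence locally free outside codimension three. We may thus assume that it is locally free. Let $\cF'$ be its twist by a line bundle of relative degree $d-1$. Then $\cF'$ has no cohomology on a general fibre, so the canonical section of $(\det Rp_*\cF')^{-1}$ is non-zero. The class $c_1(\cF')-\frac n2c_1(\omega_p)$ is a pull-back from $\hh$, and $p_*c_1^2(\omega_p)=0$. Grothendieck--Riemann--Roch now gives
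$$-c_1(Rp_*\cF')=p_*\Bigl(\frac12c_1(\cF')c_1(\omega_p)-\ch_2(\cF')\Bigr)=p_*\beta(\cF).$$
Hence $p_*\beta(\cF)$ is effective.

It remains to compare this class with \eqref{eq:beta}. The bundles $\cE_V$ and $\epsilon^*\cF$ agree away from the exceptional divisor of $\epsilon$. So $\phi_*\beta(\cE_V)-p_*\beta(\cF)$ is a combination of boundary divisors, and the coefficient of $[\Delta]$ is a localized Chern number. It can be computed over any disc transversal to $\Delta$ at a general point. Take a coordinate $z$ on $R_2$ vanishing at the node. We use the disc with parameter $\tau$ along which the branch points on $R_2$ stay fixed, while the others are $z=x_j\tau^r$ for constants $x_1,\dots,x_i$.

Over this disc, $\epsilon$ is the stack-theoretic blow-up of $(z,\tau)=(0,0)$ with weights $(r,1)$. Its exceptional curve $Z=\PP(r,1)$ has $Z^2=-1/r$. A neighbourhood of $Z$ is a disc bundle in $\cO_Z(Z)$, and the branch locus in it is a union of fibres. Hence on this neighbourhood the Galois cover, and with it $\cE_V$, is pulled back from $Z$. That is,
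$$\cE_V\cong\bigoplus_{j=1}^n\cO(rd_jZ)\qquad\text{and}\qquad\epsilon^*\cF\cong\cO^{\oplus n},$$
compatibly with their identification away from $Z$. The coefficient of $[\Delta]$ is therefore
$$\Bigl(\frac1{2n}\Bigl(\sum_j rd_j\Bigr)^2-\frac12\sum_j(rd_j)^2\Bigr)Z^2=\frac r2\var_\Delta(V).$$
Together with \eqref{eq:beta}, this shows that $p_*\beta(\cF)=\Theta_V$.
\end{proof}

\begin{example}\label{ex:var}
Let $i=2$, and decompose a representation under the group generated by the two transpositions on $R_1$. A character contributes $d_j=0$, $\frac12$ or $1$, according to whether it is non-trivial on none, one or both of them. For $r=3$, the two-dimensional representation of $S_3$ gives a bundle of degree $-1$ without sections, so it contributes $\frac13$ and $\frac23$. For the two representations of $S_{10}$ from \ref{sec:resolvent} we obtain:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
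 & r=1 & r=2 & r=3\\ \hline
\var_\Delta(V) & 28/3 & 29/6 & 28/9\\
\var_\Delta(U) & 8/9 & 7/18 & 4/9\\
10-\sum_j 1/\mu_j & 0 & 3 & 8/3
\end{array}
$$
\end{example}

\section{Pluricanonical forms on the Hurwitz space}\label{sec:forms}

Let $\eta$ be a non-zero $S_b$-invariant section of $L^{\otimes N}$ over $\hh$. It defines a rational $N$-canonical form on $\Hur_{g,k}$. For each boundary divisor we set
$$c(\Delta):=\frac{\ord_\Delta(\eta)}{N\,r(\Delta)}.$$
This section is devoted to the following criterion.

\begin{theorem}\label{thm:criterion}
Let $b\ge50$. Assume that $c(\Delta)\ge 2/r(\Delta)$ whenever $i(\Delta)=2$, and that $c(\Delta)\ge1$ whenever $i(\Delta)\ge5$. Then $\eta$ is regular on every smooth projective model of $\Hur_{g,k}$.
\end{theorem}

We keep these hypotheses throughout the section.

\subsection{Collisions of three or four branch points}
No hypothesis is needed for $i=3,4$, because of the following consequence of Hartogs' theorem.

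\begin{lemma}\label{lem:small}
One has $c(\Delta)\ge\frac54$ if $i=3$, and $c(\Delta)\ge\frac32$ if $i=4$. If $i=3$ and $c(\Delta)<2$, then the three transpositions on $R_1$ are distinct edges of a forest on $\{1,\dots,k\}$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_i$ be the points on $R_1$, and let them vary in a small disc in $\PP^1$. Fix three of the other branch points, and let the rest vary in a small polydisc with coordinates $y$. Let $\mathcal N$ be the orbit of the monodromy class $(s_1,\dots,s_b)$ under the braids on the first $i$ strands. It defines a finite covering, contained in $\cH$, of this space of configurations. On that covering we write $\eta=F\cdot(dp_1\wedge\dots\wedge dp_i\wedge dy)^{\otimes N}$. Let $G$ be the product of the $|\mathcal N|$ branches of $F$. It is a single-valued function.

Near a general point of the hyperplane $p_j=p_l$, the difference $p_j-p_l$ is a smoothing parameter. By hypothesis, a branch of $F$ has order at least $N(2/r-1)$ in $p_j-p_l$, where $r$ is the order of the product of the colliding transpositions. Let $e$ be the mean value of $2/\ord(s_1s_2)$ over $\mathcal N$. Since $\mathcal N$ is invariant under braids, $G$ has order at least $N|\mathcal N|(e-1)$ along each of these hyperplanes. By Hartogs' theorem,
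$$|G|\le\mathrm{const}\cdot\prod_{j<l}|p_j-p_l|^{N|\mathcal N|(e-1)}$$
near their common intersection. Now rescale all the differences $p_j-p_1$ by a parameter $t$. Then $t$ is a smoothing parameter for $\Delta$, and $dp_1\wedge\dots\wedge dp_i\wedge dy$ is $t^{i-1}$ times a generator of $L$. The boundary divisors reached on the various sheets are $S_i$-translates of $\Delta$, so they all have the same value of $c$. We conclude that
\begin{equation}\label{eq:hartogs}
c(\Delta)\ge i-1+\binom i2(e-1).
\end{equation}

For any three transpositions, at least one of the four pairs
$$(s_1,s_2),\qquad(s_2,s_3),\qquad(s_1,s_3),\qquad(s_1,s_2s_3s_2)$$
commutes. Indeed, if the first three pairs do not, then the transpositions form a triangle or a star, and in both cases the fourth pair commutes. Each of these pairs is brought to the first two places by a fixed braid. So $s_1$ and $s_2$ commute for at least a quarter of the elements of $\mathcal N$, and $e\ge\frac14\cdot1+\frac34\cdot\frac23=\frac34$. The first two claims follow from \eqref{eq:hartogs}.

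If three transpositions are not distinct edges of a forest, they generate an abelian group or a copy of $S_3$. In the first case $e\ge1$. In the second case commuting transpositions are equal, so $e\ge\frac14\cdot2+\frac34\cdot\frac23=1$. In both cases $c(\Delta)\ge2$.
\end{proof}

\subsection{The order of $\eta$ along a divisor}
Let $D$ be a prime divisor on a smooth projective model of $\Hur_{g,k}$. Choose coordinates $(t,y)$ at a general point of $D$, with $D=\{t=0\}$. After extracting a root of $t$, this neighbourhood maps holomorphically to $\hh$. Let $R$ be the stable pointed curve obtained at the origin. Going once around $D$ permutes the branch points by an element $\gamma\in S_b$. This element fixes $[R]\in\mm_{0,b}$, so it acts on $R$.

For a node $q\in R$, let $\ell_q:=\ord_t(t_q)>0$, and let $c_q$ be the value of $c$ on the corresponding boundary divisor. Choose coordinates $x_j$ along the stratum of $R$ with $\gamma^*x_j=\exp(2\pi\sqrt{-1}\,\alpha_j)x_j$, where $0\le\alpha_j<1$. The sum of the angles $\alpha_j$ is the \emph{age} of $\gamma$ on the cotangent space of the stratum. One has $\ord_t(x_j)\ge\alpha_j$. The bundle $L$ is generated by
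$$\prod_jx_j\cdot\bigwedge_q\frac{dt_q}{t_q}\wedge\bigwedge_j\frac{dx_j}{x_j},$$
and a wedge product of logarithmic differentials has at most a simple pole along $D$. Hence
\begin{equation}\label{eq:u}
\ord_D(\eta)\ge N(u-1),\qquad\text{where }\ u:=\sum_j\alpha_j+\sum_qc_q\ell_q.
\end{equation}

We split $u$ into non-negative contributions of the $\gamma$-orbits of nodes and of components of $R$. Write $o(q)$ and $o(X)$ for the lengths of the orbits of a node $q$ and of a component $X$. The orbit of $q$ contributes $c_q\,o(q)\ell_q$. If $\gamma^{o(q)}$ preserves the two branches at $q$, then $o(q)\ell_q$ is congruent modulo $\ZZ$ to the sum of its angles on their cotangent lines.

Suppose that $X$ has $m(X)+3$ special points, that is, nodes and marked points. It corresponds to a summand of dimension $m(X)$ of the cotangent space of the stratum, consisting of the quadratic differentials on $X$ with at most simple poles at the special points. Let $\age(X)$ be the age of $\gamma^{o(X)}$ on this summand. Then the orbit of $X$ contributes
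\begin{equation}\label{eq:orbit}
\age(X)+\frac{o(X)-1}{2}\,m(X).
\end{equation}
Assume that $\gamma^{o(X)}$ acts on $X$ as a rotation of order $\nu\ge2$, with $h$ free orbits of special points. Choose a coordinate $x$ on which it acts with angle $\theta\in(0,1)$. The quadratic differentials in question have a basis $x^j(dx/x)^2/Q(x^\nu)$, where $\deg Q=h$ and $1\le j\le h\nu-1$. The value $j=1$ is omitted if $0$ is not special, and $j=h\nu-1$ is omitted if $\infty$ is not special. Consequently
\begin{equation}\label{eq:age}
\age(X)=\frac{h(\nu-1)}2-
\begin{cases}
0&\text{if $0$ and $\infty$ are special},\\
1-\theta&\text{if only $0$ is special},\\
1&\text{if neither is special}.
\end{cases}
\end{equation}

\begin{definition}
A component of $R$ with a single node and $2$ or $3$ marked points is called a \emph{$2$-tail} or a \emph{$3$-tail}. The union of the remaining components is the \emph{core} of $R$. The dual graph of the core is a tree, so $\gamma$ either preserves a component of the core or exchanges the branches at one of its nodes. We choose such a component or node as the \emph{centre}. If $\gamma$ is the identity on some component of the core, we choose that component. Every node $q$ other than the centre then has an inner and an outer component. We call $q$ \emph{untwisted} if $\gamma^{o(q)}$ is the identity on the inner one. We write $u(q)$ for the total contribution to $u$ of the orbits of $q$ and of all the components and nodes beyond $q$.
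\end{definition}

Note that a node $q$ with inner component $X$ is untwisted, unless $\gamma^{o(X)}$ is a non-trivial rotation of $X$ which fixes $q$.

\begin{lemma}\label{lem:branch}
Let $q$ be an untwisted node with outer component $X$.
\begin{enumerate}
\item If $X$ is a $2$-tail, then $u(q)\ge1/r_q\ge\frac13$.
\item If $X$ is a $3$-tail, then $u(q)\ge\frac34$. If moreover $u(q)<1$, then $o(q)\ell_q=\frac13$ and $c_q<2$.
\item If $X$ belongs to the core, then $u(q)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
One has $o(X)=o(q)$. Let $\nu$ be the order of $\gamma^{o(q)}$ on $X$. For a $2$-tail $\nu\le2$, so $o(q)\ell_q\ge\frac12$, which gives (1).

In the other cases $c_q\ge1$, by hypothesis and Lemma \ref{lem:small}. If $\nu=1$, then $o(q)\ell_q\ge1$ and $u(q)\ge1$. Let $\nu\ge2$, and place $q$ at $x=0$. Since $q$ is untwisted, $o(q)\ell_q\equiv\theta$ modulo $\ZZ$. Therefore $u(q)\ge c_q\theta+\age(X)$, with $\theta\ge1/\nu$. If $\infty$ is special, then \eqref{eq:age} gives $u(q)\ge\frac1\nu+\frac{\nu-1}2\ge1$. Otherwise it gives
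$$u(q)\ge\frac2\nu+\frac{h(\nu-1)}2-1,$$
which is at least $1$ unless $h=1$ and $\nu\in\{2,3\}$. So we may assume that the special points of $X$ other than $q$ form a single orbit of length $\nu\le3$.

If $X$ is a $3$-tail, then $\nu=3$ and $u(q)\ge c_q\,o(q)\ell_q+\theta$. Since $c_q\ge\frac54$, this gives (2).

If $X$ belongs to the core, the orbit consists of untwisted nodes. Let $q'$ be one of them. By induction on the number of components beyond a node, the lemma holds for $q'$. In particular $u(q')\ge\frac13$. For $\nu=3$ we get $u(q)\ge\frac13+\frac13+u(q')\ge1$. For $\nu=2$ we get $u(q)\ge\frac12c_q+u(q')$. This is at least $1$ if the outer component of $q'$ is not a $2$-tail. If it is a $2$-tail, then exactly four marked points lie beyond $q$. Hence $c_q\ge\frac32$ and $u(q)\ge\frac34+\frac13>1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
By \eqref{eq:u}, we may assume that $u<1$. By Lemma \ref{lem:branch}, no node joining two components of the core is then untwisted. There are three cases.

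\vskip 4pt

\noindent\emph{Case 1: the centre is a component on which $\gamma$ is not the identity.}
Moving away from the centre, we see that $\gamma$ fixes every node of the core and rotates every component of the core. So the core is a chain. By \eqref{eq:age}, an interior component of the chain has $h=1$, $\nu=2$ and age $\frac12$, so there is at most one of them. An end component satisfies $h(\nu-1)\le3$, hence $h\nu\le6$. Counting also the two fixed points at the ends of the chain, the core carries at most $6+2+6+2=16$ marked points and tails. Thus $b\le48$, a contradiction.

\vskip 4pt

\noindent\emph{Case 2: the centre is a node.}
By the same argument, the part of the core on one side of this node is a chain of components with $o(X)=2$. Each of them except possibly the last is rotated by $\gamma^2$ with both fixed points special, and so has $m(X)\ge1$. By \eqref{eq:orbit}, the sum of the $m(X)$ along the chain is at most $1$. So the chain has at most two components, and carries at most four marked points and tails. Thus $b/2\le12$, a contradiction.

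\vskip 4pt

\noindent\emph{Case 3: the centre is a component $R_0$ on which $\gamma$ is the identity.}
All the nodes on $R_0$ are untwisted, so $R_0$ is the whole core. If $R=R_0$, then $\gamma=1$ and our neighbourhood maps holomorphically to $\cM_{0,b}$. This map lifts to the \'etale cover $\cH$, so $\eta$ is regular along $D$.

Suppose that $R\ne R_0$. By Lemmas \ref{lem:small} and \ref{lem:branch}, the tails are one of the following:
\begin{itemize}
\item a single $2$-tail, with $r_q\ge2$;
\item two $2$-tails, one with $r_q=3$ and the other with $r_q\ge2$;
\item a single $3$-tail, with $\ell_q=\frac13$, whose transpositions are distinct edges of a forest.
\end{itemize}
In each case the transpositions on a tail are distinct edges of a forest. Their product then has the same orbits on $\{1,\dots,k\}$ as the group they generate. Let $H\subseteq S_k$ be the group generated by these products and by the transpositions at the marked points of $R_0$. It follows that $H$ is transitive.

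Normalize the target by fixing three marked points of $R_0$, and go once around $D$. The branch points describe a braid which involves only the points of each tail among themselves. Since the cover returns to itself, this braid transforms $(s_1,\dots,s_b)$ into its conjugate by some $\varrho\in S_k$. The braid fixes the generators of $H$, so $\varrho$ centralizes $H$.

We claim that $\varrho=1$. If there is one tail, then $H$ is generated by transpositions, so $H=S_k$ and the claim is clear. If there are two tails, then $H$ contains a transposition and a $3$-cycle. The centralizer of a transitive group acts freely. Since $\varrho$ preserves a set of two letters, $\varrho^2=1$. Since it also preserves a set of three letters, it has a fixed point, and $\varrho=1$.

So the braid fixes the tuple $(s_1,\dots,s_b)$. On a $2$-tail it is the $2\ell_q$-th power of the half twist. The orbit of the pair of transpositions under the half twist has length $r_q$. Hence $2\ell_q\ge r_q$ and $u\ge c_q\ell_q\ge1$, a contradiction. On a $3$-tail the braid is a third of a full twist. In a suitable basis it sends $(s_1,s_2,s_3)$ to a triple of the form $(s_2,s_3,\ast)$. Hence $s_1=s_2=s_3$, again a contradiction. \hfill$\Box$

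\section{A degenerate cover of degree $10$}\label{sec:degenerate}

In this section we prove Theorem \ref{thm:balanced}. From now on $(g,k,b)=(18,10,54)$, and $V$ is the representation of type $(5,5)$.

\subsection{Noncrossing matchings}
We realize $M:=V^\vee$ as the span of the polynomials
$$\prod_{\{v<v'\}\in m}(y_{v'}-y_v)\in\CC[y_1,\dots,y_{10}],$$
where $m$ runs over the perfect matchings of $\{1,\dots,10\}$. The group $S_{10}$ acts by $\sigma y_v=y_{\sigma(v)}$. We use the same symbol for a matching and for its polynomial. The $42$ noncrossing matchings form a basis of $M$, see \cite{RTW}.

An arc $\{v,v+1\}$ is called \emph{short}, and $s(m)$ denotes the number of short arcs of $m$. The $14$ noncrossing matchings containing a given short arc form a basis of the $(-1)$-eigenspace of the corresponding transposition. The only matching with $s(m)=5$ is
$$m_0:=\{1,2\}\{3,4\}\{5,6\}\{7,8\}\{9,10\}.$$
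The noncrossing matchings with $s(m)=4$ are the ten matchings $m_{ij}$, for $1\le i<j\le5$, where $m_{ij}$ consists of the arc $\{2i-1,2j\}$ and four short arcs.

Let $\chi\colon\ZZ/3\to\{0,\pm1\}$ be given by $\chi(0)=0$ and $\chi(\pm1)=\pm1$. A colouring $\kappa\colon\{1,\dots,10\}\to\ZZ/3$ defines a linear form on $M$, also denoted by $\kappa$, by the rule
$$\prod(y_{v'}-y_v)\longmapsto\prod\chi\bigl(\kappa(v')-\kappa(v)\bigr).$$
Indeed, let $\zeta$ be a primitive cube root of unity. Since $\zeta^j-\zeta^i=(\zeta^2-\zeta)\zeta^{-i-j}\chi(j-i)$, this rule is a constant multiple of the evaluation at $y_v=\zeta^{\kappa(v)}$.

\begin{notation}
For $\alpha<\beta$, let $\kappa_{\alpha\beta}$ be the colouring equal to $0$ for $v\le\alpha$, to $1$ for $\alpha<v\le\beta$, and to $2$ for $v>\beta$. Let $\kappa_5$ be the colouring equal to $0$ for $v\le5$ and to $1$ for $v>5$.
\end{notation}

A matching is annihilated by $\kappa$ as soon as one of its arcs joins two points of the same colour. Therefore
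\begin{equation}\label{eq:kill}
\kappa_{\alpha\beta}(m)=0\ \text{ if }s(m)\ge3,\qquad\text{and}\qquad\kappa_5(m)=0\ \text{ if }s(m)\ge2.
\end{equation}

\subsection{Gluing ten lines along three paths}\label{sec:paths}
Choose transpositions $s_1,\dots,s_{27}$ generating $S_{10}$ and distinct points $q_1,\dots,q_{27}\in\CC$. Consider the covers in $\Hur_{18,10}$ having monodromy $s_j$ at both roots of $(t-q_j)^2=\varepsilon$, for small $\varepsilon\ne0$. Outside small discs around the $q_j$ they are trivial. Inside the $j$-th disc, $E_V$ is generated by $V^+_{s_j}$ and $\sqrt{(t-q_j)^2-\varepsilon}\cdot V^-_{s_j}$. This family of bundles extends to $\varepsilon=0$. The dual of the limit is the sheaf of $M$-valued functions with at most simple poles at the $q_j$, whose residue at $q_j$ lies in $M^-_{s_j}$.

We now fix the following permutation of order three:
$$\sigma:=(1\ 3\ 10)(2\ 7\ 4)(6\ 9\ 8).$$
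We take as transpositions the $27$ edges $\{\sigma^\nu(v),\sigma^\nu(v+1)\}$, where $0\le\nu\le2$ and $1\le v\le9$. We place the corresponding point $q_{\nu,v}$ near $\zeta^\nu$. In a neighbourhood of $\zeta^\nu$ the dual bundle has the frame
$$\sigma^\nu m\Big/\prod_{\{v,v+1\}\in m}(t-q_{\nu,v}),\qquad m\text{ noncrossing}.$$
These frames continue to define a family of vector bundles when the points $q_{\nu,v}$ come together. Setting $q_{\nu,v}=\zeta^\nu$, we obtain a bundle $F$ on $\PP^1$. It equals $M\otimes\cO$ away from $1,\zeta,\zeta^2$, and has the frame $\{(t-\zeta^\nu)^{-s(m)}\sigma^\nu m\}$ near $\zeta^\nu$.

The bundle $E_V^\vee$ has rank $42$ and degree $378=9\cdot42$. By semicontinuity, Theorem \ref{thm:balanced} will follow from the vanishing
\begin{equation}\label{eq:vanishing}
H^0\bigl(\PP^1,F(-10)\bigr)=0.
\end{equation}

\begin{remark}\label{rem:U}
The same degeneration applies to $U$. The $(-1)$-eigenvectors $y_{v+1}-y_v$ form a basis of $U^\vee$, so the limit of $E_U^\vee$ is $U^\vee\otimes\cO(3)$. We recover the known fact that $E_U\cong\cO(-3)^{\oplus9}$ for a general cover.
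\end{remark}

\subsection{Reduction to twelve equations}
We twist $F$ by $-3$ at each cube root of unity and by $-1$ at infinity. A section of $F(-10)$ is then a rational function $f$ with values in $M$, which vanishes at infinity and is regular away from $1,\zeta,\zeta^2$. In the basis $\{\sigma^\nu m\}$, the coefficient of $\sigma^\nu m$ has order at least $3-s(m)$ at $\zeta^\nu$.

The operator $f(t)\mapsto\sigma f(\zeta^{-1}t)$ acts on the space of sections and has order three. So it suffices to show that an eigenvector $f$ must vanish. Being the sum of its polar parts, such a section has the form
$$f(t)=f_0(t)+\rho\,\sigma f_0(\zeta^2t)+\rho^2\sigma^2f_0(\zeta t),\qquad\rho^3=1,$$
where $f_0$ is the polar part at $t=1$. Only $m_0$ and the $m_{ij}$ occur in $f_0$, and only $m_0$ can have a double pole. We can therefore write
$$f_0(t)=\frac{\xi+x\,h(t)\,m_0}{t-1},\qquad h(t):=(\zeta^2-\zeta)\,\frac{t+1}{t-1},$$
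where $x\in\CC$ and $\xi$ is a combination of $m_0$ and the $m_{ij}$. Note that $h(\zeta^2)=1$ and $h(\zeta)=-1$. We set
$$\xi^+:=\xi+xm_0=Xm_0+\sum x_{ij}m_{ij},\qquad\xi^-:=\xi-xm_0=Ym_0+\sum x_{ij}m_{ij}.$$
The section $f$ is determined by the twelve numbers $X$, $Y$ and $x_{ij}$.

By \eqref{eq:kill}, each function $\kappa_{\alpha\beta}(f)$ vanishes at $t=1$, and $\kappa_5(f)$ vanishes there to order two. Moreover, all these linear forms annihilate $f_0$. Put $z:=\rho\zeta^2$, so that $z^3=1$. Since $(\zeta^2-1)/(\zeta-1)=-\zeta^2$, the vanishing at $t=1$ reads
\begin{equation}\label{eq:value}
\kappa(\sigma\xi^+)=z\,\kappa(\sigma^2\xi^-),\qquad\text{for }\kappa=\kappa_{\alpha\beta}\text{ and }\kappa=\kappa_5.
\end{equation}
At the points $t=\zeta$ and $t=\zeta^2$, differentiation gives
$$tf_0'+\frac12f_0=-\frac{h\,(\xi+xhm_0)+4xm_0}{2(\zeta^2-\zeta)(t-1)}.$$
Hence the second order vanishing of $\kappa_5(f)$ yields
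\begin{equation}\label{eq:derivative}
\kappa_5(\sigma\xi^+)+z\,\kappa_5(\sigma^2\xi^-)+4x\bigl(\kappa_5(\sigma m_0)-z\,\kappa_5(\sigma^2m_0)\bigr)=0.
\end{equation}

\vskip 4pt

\noindent\emph{Proof of Theorem \ref{thm:balanced}.}
The two sides of \eqref{eq:value} are listed for eleven colourings in Table \ref{tab:values} of the Appendix. We refer to the resulting equations as $[\alpha\beta]$ and $[5]$. Set
$$u:=x_{45},\qquad p:=x_{25},\qquad A:=\kappa_5(\sigma^2\xi^-)=Y-x_{23}+x_{24}-x_{34}.$$
Using $z^3=1$, we find successively:
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{l@{\qquad}l}
{[27]} & x_{15}=zu,\\
{[16]} & x_{35}=(1+z^2)u-zp,\\
{[16]+[26]} & x_{24}=p-zu,\\
{[36]+[46]} & X=(1+z^2)u,\\
{[47]+[48]} & Y=(1+z^2)p-(z+z^2)u,\\
{[46]} & A=(1+z)p-z^2u,\\
{[5]} & x_{34}=(2+z^2)u-(z+z^2)p,\\
{[38]+[48]} & x_{13}=X,\\
{[49]-[38]} & x_{23}=(1+z+z^2)u-p.
\end{array}
$$
Substituting these values in the definition of $A$, we obtain
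\begin{equation}\label{eq:first}
2(1+z^2)\,p=(3+3z+2z^2)\,u.
\end{equation}
By the first row of the table, $\kappa_5(\sigma m_0)=\kappa_5(\sigma^2m_0)=1$. Since $2x=X-Y$, equations \eqref{eq:derivative} and $[5]$ give $zA+(1-z)(X-Y)=0$, that is,
\begin{equation}\label{eq:second}
2p=(2z^2-z)\,u.
\end{equation}
Eliminating $p$ from \eqref{eq:first} and \eqref{eq:second} leaves $(2z+4)u=0$. As $z$ is a root of unity, $u=0$, and then $p=0$. All the unknowns in the list above therefore vanish. Finally, $[38]$ gives $x_{14}=0$ and $[37]$ gives $x_{12}=0$. Thus $f=0$, which proves \eqref{eq:vanishing}. \hfill$\Box$

\section{The space $\Hur_{18,10}$ is of general type}\label{sec:proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.}
By Theorem \ref{thm:balanced} and Remark \ref{rem:U}, Theorem \ref{thm:class} applies to both $V$ and $U$. It gives the effective classes
$$\Theta_V=\sum_\Delta\Bigl(\frac76w_i-\frac12\var_\Delta(V)\Bigr)\delta_\Delta,\qquad
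\Theta_U=\sum_\Delta\Bigl(\frac19w_i-\frac12\var_\Delta(U)\Bigr)\delta_\Delta.$$
One has $1-\frac25\cdot\frac76-\frac35\cdot\frac19-\frac15\cdot\frac18=\frac{53}{120}$ and $w_i=i(54-i)/53$. From \eqref{eq:L} and \eqref{eq:lambda} we obtain
\begin{equation}\label{eq:decomposition}
L-\frac15\lambda=\frac25\,\Theta_V+\frac35\,\Theta_U+\sum_\Delta e_\Delta\,\delta_\Delta,
\end{equation}
where
$$e_\Delta=\frac{i(54-i)}{120}-1+\frac15\var_\Delta(V)+\frac3{10}\var_\Delta(U)+\frac1{60}\Bigl(10-\sum_j\frac1{\mu_j}\Bigr).$$
The last three terms are non-negative. So $e_\Delta>0$ for $i=3,4$, and $e_\Delta\ge\frac{245}{120}-1>1$ for $5\le i\le27$. For $i=2$, Example \ref{ex:var} gives
\begin{align*}
r=1:\quad e_\Delta&=-\tfrac2{15}+\tfrac{28}{15}+\tfrac4{15}=2,\\
r=2:\quad e_\Delta&=-\tfrac2{15}+\tfrac{29}{30}+\tfrac7{60}+\tfrac1{20}=1,\\
r=3:\quad e_\Delta&=-\tfrac2{15}+\tfrac{28}{45}+\tfrac2{15}+\tfrac2{45}=\tfrac23.
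\end{align*}
In each case $e_\Delta=2/r$.

By \eqref{eq:decomposition}, for $N$ sufficiently divisible there is a non-zero section $\eta_0$ of $L^{\otimes N}\otimes\lambda^{\otimes(-N/5)}$ with
$$\ord_\Delta(\eta_0)\ge2N\ \text{ if }i=2,\qquad\text{and}\qquad\ord_\Delta(\eta_0)\ge Nr\ \text{ if }i\ge5.$$
These conditions are invariant under $S_{54}$. Replacing $\eta_0$ by the product of its translates, and $N$ by $54!\,N$, we may assume that $\eta_0$ is invariant.

Let $j\ge1$, and let $\vartheta$ be the pull-back of a non-zero section of $\lambda^{\otimes jN/5}$ on $\mm_{18}$. Then $\eta_0^{\,j}\,\vartheta$ is an invariant section of $L^{\otimes jN}$ satisfying the hypotheses of Theorem \ref{thm:criterion}. For any smooth projective model $Y$ of $\Hur_{18,10}$, we thus have injections
$$H^0\bigl(\mm_{18},\lambda^{\otimes jN/5}\bigr)\hookrightarrow H^0\bigl(Y,\omega_Y^{\otimes jN}\bigr).$$
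The class $\lambda$ is big on $\mm_{18}$, and $Y\dashrightarrow\mm_{18}$ is a dominant map between varieties of dimension $51$. Hence $\omega_Y$ is big. \hfill$\Box$

\begin{remark}\label{rem:final}
Away from the boundary divisors with $i\ge3$, the formulas above give $\Theta_V-\Theta_U=32\lambda-5\delta_0$, where $\delta_0$ is the class of the divisor of irreducible nodal curves on $\mm_{18}$. The slope $\frac{32}5$ is smaller than the slope $\frac{13}2$ of the canonical class of $\mm_{18}$, and this accounts for the positive multiple of $\lambda$ left over in \eqref{eq:decomposition}. Our argument does not show that the difference $\Theta_V-\Theta_U$ is effective, and the Kodaira dimension of $\mm_{18}$ remains open.
\end{remark}

\begin{thebibliography}{ADFIO}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

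\bibitem[ADFIO]{ADFIO} V. Alexeev, R. Donagi, G. Farkas, E. Izadi and A. Ortega, \emph{Hodge classes on the moduli space of $W(E_6)$-covers and the geometry of $\mathcal A_6$}, arXiv preprint, 2021.

\bibitem[BP]{BP} G. Bujokas and A. Patel, \emph{Invariants of a general branched cover of $\PP^1$}, Int. Math. Res. Not. (2021).

\bibitem[CVZ]{CVZ} W. Castryck, F. Vermeulen and Y. Zhao, \emph{Scrollar invariants, syzygies and representations of the symmetric group}, arXiv:2201.06322.

\bibitem[DP]{DP} A. Deopurkar and A. Patel, \emph{Syzygy divisors on Hurwitz spaces}, Contemp. Math. \textbf{703} (2018), 209--222.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\ge23$}, Invent. Math. \textbf{90} (1987), 359--387.

\bibitem[F1]{F1} G. Farkas, \emph{Effective divisors on Hurwitz spaces}, arXiv:1804.01898.

\bibitem[F2]{F2} G. Farkas, \emph{Non-abelian Brill--Noether divisors and the Kodaira dimension of $\mm_{19}$ and $\mm_{20}$}, arXiv:2612.45211.

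\bibitem[FJP]{FJP} G. Farkas, D. Jensen and S. Payne, \emph{The Kodaira dimensions of $\mm_{22}$ and $\mm_{23}$}, arXiv:2005.00622.

\bibitem[FM]{FM} G. Farkas and S. Mullane, \emph{On the Kodaira dimension of Hurwitz spaces}, arXiv:2101.12264.

\bibitem[FV]{FV} G. Farkas and A. Verra, \emph{The moduli space of curves of genus $16$ is uniruled}, arXiv:2610.12364.

\bibitem[GK1]{GK1} G. van der Geer and A. Kouvidakis, \emph{The Hodge bundle on Hurwitz spaces}, arXiv:1010.3335.

\bibitem[GK2]{GK2} G. van der Geer and A. Kouvidakis, \emph{The cycle classes of divisorial Maroni loci}, arXiv:1509.08598.

\bibitem[HM]{HM} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--86.

\bibitem[KKZ]{KKZ} A. Kokotov, D. Korotkin and P. Zograf, \emph{Isomonodromic tau function on the space of admissible covers}, Adv. Math. \textbf{227} (2011), 586--600.

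\bibitem[Mu]{Mu} S. Mullane, \emph{The Hurwitz space Picard rank conjecture for $d>g-1$}, arXiv:2009.10063.

\bibitem[Pa]{Pa} A. Patel, \emph{Special codimension one loci in Hurwitz spaces}, arXiv:1508.06016.

\bibitem[RTW]{RTW} G. Rumer, E. Teller and H. Weyl, \emph{Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. (1932), 499--504.

\bibitem[ST]{ST} F.-O. Schreyer and F. Tanturri, \emph{Matrix factorizations and curves in $\PP^4$}, arXiv:1611.03669.

\bibitem[Ve]{Ve} A. Verra, \emph{The unirationality of the moduli spaces of curves of genus $14$ or lower}, Compos. Math. \textbf{141} (2005), 1425--1444.

\end{thebibliography}

\section*{Appendix: the values of the colourings}

We record the linear forms used in the proof of Theorem \ref{thm:balanced}. The images of $1,\dots,10$ under $\sigma$ and $\sigma^2$ are
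$$(3,7,10,2,5,9,4,6,8,1)\qquad\text{and}\qquad(10,4,1,7,5,8,2,9,6,3).$$
For each colouring $\kappa$, the table gives the words $\kappa\circ\sigma$ and $\kappa\circ\sigma^2$, each followed by the corresponding linear form. For a word $c_1\cdots c_{10}$, the coefficient of $x_{ij}$ is the product of $\chi(c_{v'}-c_v)$ over the arcs $\{v<v'\}$ of $m_{ij}$. The coefficient of $X$ or $Y$ is the same product for $m_0$.

\begin{table}[htp!]
\centering
\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|l|}
\hline
$\kappa$ & $\kappa\circ\sigma$ & $\kappa(\sigma\xi^+)$ & $\kappa\circ\sigma^2$ & $\kappa(\sigma^2\xi^-)$\\
\hline
$\kappa_5$ & 0110010110 & $X-x_{34}$ & 1001010110 & $Y-x_{23}+x_{24}-x_{34}$\\
$\kappa_{16}$ & 1221121120 & $-x_{35}+x_{45}$ & 2102121211 & $-x_{15}+x_{25}$\\
$\kappa_{26}$ & 1220121120 & $x_{24}-x_{25}+x_{35}-x_{45}$ & 2102120211 & $x_{15}-x_{25}-x_{45}$\\
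$\kappa_{27}$ & 1120121120 & $x_{15}$ & 2101120211 & $x_{45}$\\
$\kappa_{36}$ & 0220121120 & $-x_{24}+x_{25}-x_{35}+x_{45}$ & 2102120210 & $Y-x_{15}-x_{23}+x_{24}-x_{34}+x_{35}$\\
$\kappa_{37}$ & 0120121120 & $-x_{14}+x_{24}-x_{25}+x_{35}-x_{45}$ & 2101120210 & $-Y+x_{12}+x_{34}-x_{35}$\\
$\kappa_{38}$ & 0120121110 & $x_{14}-x_{24}$ & 2101110210 & $-x_{34}+x_{35}$\\
$\kappa_{46}$ & 0220120120 & $-X+x_{24}-x_{25}+x_{35}$ & 2002120210 & $-Y+x_{23}-x_{24}+x_{34}-x_{35}$\\
$\kappa_{47}$ & 0120120120 & $X-x_{13}+x_{14}-x_{24}+x_{25}-x_{35}$ & 2001120210 & $Y-x_{34}+x_{35}$\\
$\kappa_{48}$ & 0120120110 & $-X+x_{13}-x_{14}+x_{24}$ & 2001110210 & $x_{34}-x_{35}$\\
$\kappa_{49}$ & 0120110110 & $-x_{13}+x_{14}+x_{23}-x_{24}$ & 2001110110 & $0$\\
\hline
\end{tabular}
\medskip
\caption{The linear forms occurring in equation \eqref{eq:value}}
\label{tab:values}
\end{table}

\end{document}
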